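\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{question}{Question}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\Hig}{\mathrm{Hig}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cHom}{\mathcal Hom}
\newcommand{\Kos}{\mathrm{Kos}}
\newcommand{\AH}{\mathrm{AH}}
\title{The obstruction to the twisted de Rham--Higgs comparison in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhang asked whether the de Rham--Higgs comparison for Higgs bundles of level $\le\ell$ holds in any $p-\ell$ consecutive degrees, for the subcomplexes arising from mixed Hodge modules and after twisting by a function $f$. We attach to $f$ a line bundle on a thickening of its critical scheme. When that scheme is a local complete intersection, the answer for the full, weight and intersection complexes is positive if and only if this line bundle is trivial. For semistable $f$ the answer is positive for all coefficients, Kontsevich complexes included. For critical schemes of any shape, we prove a non-truncated comparison when $\dim X+\ell\le p$ and $f$ has a tame resolution modulo $p^2$. We also show that a lifting of $f$ is not enough, even if the critical scheme is proper and $\dim X<p$.
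\end{abstract}

\section{Introduction}

Fix a perfect field $k$ of characteristic $p>0$, a smooth connected $k$-variety $X$ of dimension $n$, a simple normal crossing divisor $D\subset X$, and a lifting $(\tilde X,\tilde D)$ to $W_2(k)$. Write $F:X\to X'$ for the relative Frobenius. By Deligne--Illusie \cite{DI}, the de Rham complex of $(X,D)$ decomposes in degrees $<p$. Three extensions of this theorem concern us. Ogus--Vologodsky \cite{OV} and Schepler \cite{Sch} allowed nilpotent coefficients of level $\le\ell$, in degrees $<p-\ell$, and Sheng--Zhang \cite{SZ} did the same for intersection complexes. For constant coefficients, Drinfeld, Bhatt--Lurie \cite{BL} and Li--Mondal \cite{LM} obtained any $p$ consecutive degrees; see also Achinger--Suh \cite{AS}. Finally, \cite[\S4.7]{OV} and \cite{ACH} treated exponential twists by functions that come from characteristic zero, for almost all $p$.

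Zhang \cite{Z} proposed a common generalization. Let $(E,\theta)$ be a Higgs bundle on $(X',D')$, nilpotent of level $\le\ell<p$, with inverse Cartier transform $(H,\nabla)$. A \emph{Hodge pair} consists of matching subcomplexes $K_\Hig^*\subset\Omega^*(E,\theta)$ and $K^*_\dR\subset\Omega^*(H,\nabla)$. They are the full complexes or steps of the weight filtration (type I), the intersection complexes (type II), or the Kontsevich complexes (type III); see \S\ref{pairs}. For $f\in\Gamma(X,\cO_X)$ put
\[
K^f_\dR:=F_*(K^\bullet_\dR,\nabla+df\wedge),\qquad K^f_\Hig:=(K^\bullet_\Hig,\theta-df'\wedge).
\]

\begin{question}[{\cite[Question 1.1]{Z}}]\label{Q}
For suitable $f$, is there for every $a$ an isomorphism
\begin{equation}\label{trunc}
\tau_{[a,a+p-\ell-1]}K^f_\dR\cong\tau_{[a,a+p-\ell-1]}K^f_\Hig\quad\text{in }D(X')\,?
\end{equation}
When is there an isomorphism without truncation,
\begin{equation}\label{full}
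K^f_\dR\cong K^f_\Hig\quad\text{in }D(X')\,?
\end{equation}
\end{question}

Zhang proves \eqref{full} after completion at a closed point. Globally, and without a splitting of the cotangent bundle, \cite[Theorem 1.2]{Z} gives two consecutive degrees when either $f=0$ and $\ell<p-2$, or $f$ is semistable and $(E,\theta)=(\cO,0)$. In the latter case the degrees $<p$ are also covered. The semistable case with $\theta\neq0$ is left open in \cite[Remark 4.2]{Z}.

\subsection{Answers}
Let $J\subset\cO_{X'}$ be the ideal generated by the logarithmic partial derivatives of $f'$. Put $Z_m:=V(J^{m+1})$, so that $Z:=Z_0$ is the critical scheme. Then $(\cO_{Z_{p-1}},df')$ is a Higgs sheaf of level $\le p-1$. Let $(\mathcal M,\nabla)$ be its inverse Cartier transform, and define
\[
\cN_f:=F_*\ker\big(\nabla+df:\mathcal M\to\mathcal M\otimes\Omega^1_X(\log D)\big).
\]
This definition does not use a lifting of $f$.

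\subsubsection{The truncated comparison}

\begin{theorem}\label{thmA}
For every $f$, the sheaf $\cN_f$ is a line bundle on $Z_{p-1}$. For every Hodge pair of type \textup{I} or \textup{II}, the isomorphism \eqref{full} exists Zariski locally on $X'$, and globally
\[
\cH^a(K^f_\dR)\cong\cN_f\otimes\cH^a(K^f_\Hig)\quad\text{for all }a.
\]
\end{theorem}

Our main result is that $\cN_f$ is the only obstruction when $Z$ is a local complete intersection.

\begin{theorem}\label{thmB}
Suppose that $J$ is generated at each point of $Z$ by a regular sequence, possibly empty. The following are equivalent:
\begin{enumerate}
\item[\textup{(a)}] the line bundle $\cN_f$ is trivial;
\item[\textup{(b)}] \eqref{trunc} holds for all $\ell<p$, all $a$, and all Hodge pairs of level $\le\ell$ and type \textup{I} or \textup{II}.
\end{enumerate}
The implication \textup{(b)}$\Rightarrow$\textup{(a)} holds for every $f$.
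\end{theorem}

As in \cite{Z}, call $f$ \emph{semistable} if it has a lifting $\tilde f$ that is smooth outside $\tilde D$ and satisfies $\tilde D=\tilde f^*(\sum_\nu[\tilde\lambda_\nu])$ for some $\tilde\lambda_\nu\in W_2(k)$. Kontsevich complexes are then formed with the functions $f-\lambda_\nu$.

\begin{theorem}\label{thmC}
Suppose that $f$ is semistable or zero. Then \eqref{trunc} holds for all $\ell<p$, all $a$, and all Hodge pairs of level $\le\ell$, of any type. If $n+\ell\le p$, then \eqref{full} holds.
\end{theorem}

This gives the whole range of Question \ref{Q} in both settings of \cite[Theorem 1.2]{Z}, with no restriction on the nilpotent coefficients beyond $\ell<p$.

\subsubsection{The non-truncated comparison}
We say that $f$ has a \emph{tame resolution} if the following data exist:
\begin{itemize}
\item a lifting $\tilde f$ and finitely many $\tilde\lambda_\nu\in W_2(k)$, distinct modulo $p$, such that the fibres $f^{-1}(\lambda_\nu)$ contain all logarithmic critical points;
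\item a morphism $\tilde\mu:(\tilde Y,\tilde D_Y)\to(\tilde X,\tilde D)$ of smooth simple normal crossing pairs over $W_2(k)$, proper and birational modulo $p$, such that each $\mathrm{div}\,\tilde\mu^*(\tilde f-\tilde\lambda_\nu)$ is a sum of components of $\tilde D_Y$ with multiplicities prime to $p$.
\end{itemize}
By resolution of singularities and spreading out, almost all reductions of a function in characteristic zero have this property.

\begin{theorem}\label{thmD}
Suppose that $\cN_f$ becomes trivial after pullback along some proper birational morphism to $X'$. This is the case if $f$ has a tame resolution. Then \eqref{full} holds for all Hodge pairs of type \textup{I} or \textup{II} and level $\le\ell$, provided that $n+\ell\le p$.
\end{theorem}

If $Z$ is proper, the two sides therefore have hypercohomology of the same finite dimension. This is a Barannikov--Kontsevich theorem with coefficients, in the dimension range of Deligne--Illusie.

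\subsection{Limits of the comparison}

\begin{theorem}\label{thmE}
Let $k$ be algebraically closed and take $D=\emptyset$.
\begin{enumerate}
\item[\textup{(1)}] For every $p\ge5$ there are a smooth quasi-projective fivefold $X$ and a function $f$ with proper critical scheme such that $(X,f)$ lifts to $W_2(k)$ and
\[
\cH^5\big(F_*(\Omega^\bullet_X,d+df\wedge)\big)\not\cong\cH^5(\Omega^\bullet_{X'},-df'\wedge).
\]
\item[\textup{(2)}] For every $p$ and every $\ell<p$, the number $p-\ell$ of degrees in Theorems \ref{thmB} and \ref{thmC} cannot be increased.
\end{enumerate}
\end{theorem}

Part (2) is deduced from Petrov's example \cite{P}. We do not know whether the hypothesis on $J$ in Theorem \ref{thmB} can be removed. For arbitrary $f$, Proposition \ref{criterion} gives a necessary and sufficient condition in terms of a derived version of $\cN_f$.

\subsection{Method and related work}
Arinkin--C\u{a}ld\u{a}raru--Hablicsek \cite{ACH} interpreted the twisted de Rham complex of $\cO_X$ as a line bundle on a derived intersection, and this is our starting point. For the full complexes with $D=\emptyset$, Theorem \ref{thmA} is close to their description and to Ogus's Cartier isomorphism \cite{O}.

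To handle subcomplexes, we twist by the universal closed $1$-form. The local comparison maps then have no higher homotopies, so they form a sheaf. Restricting that sheaf to the form $df$ gives a tower of complexes $N_{p-1}\to\cdots\to N_0$. When $Z$ is a local complete intersection, each step down the tower kills one more obstruction.

The local computation in Lemma \ref{local} is a version in families of \cite[\S3]{Z}. The use of the Artin--Hasse exponential comes from \cite{OV}. In \S\ref{blow} we pull a Koszul complex back to a blow-up and return by a trace map, as in the Brian\c{c}on--Skoda theorem of \cite{MMRS}.

\subsection{Organization}
Notation and two lemmas on Koszul complexes are collected in \S2. The complexes $N_m$ are constructed in \S3, where Theorem \ref{thmA} is proved. Theorems \ref{thmB}--\ref{thmD} are proved in \S4, and Theorem \ref{thmE} in \S5.

\section{Preliminaries}

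\subsection{Convention}
A prime denotes base change by the Frobenius of $k$ or $W_2(k)$, so $F^*a'=a^p$ for a function $a$. Put $\Omega^\bullet:=\Omega_X^\bullet(\log D)$ and $\Omega'^\bullet:=\Omega^\bullet_{X'}(\log D')$, and let $T'$ be the dual of $\Omega'^1$. Truncations are canonical. Frobenius liftings are logarithmic, so they form a torsor under $F^*T'$. The Artin--Hasse series $\AH(t)\in1+t\mathbb F_p[[t]]$ satisfies
\[
d\log\AH(t)=\sum_{j\ge0}t^{p^j}d\log t.
\]

\subsection{Inverse Cartier transform}
For $0\le m<p$ let $S_m:=\mathrm{Sym}\,T'/\mathrm{Sym}^{>m}T'$. A Higgs sheaf of level $\le m$ is the same as an $S_m$-module. We use the description of $C^{-1}$ from \cite{LSZ} and \cite[\S2.5]{Z}. A local Frobenius lifting $\tilde F$ identifies $C^{-1}(E,\theta)$ with $(F^*E,\nabla_{\rm can}+\zeta_{\tilde F}(\theta))$, where $\zeta_{\tilde F}=d\tilde F/p$. If two liftings differ by $h\in F^*T'\subset F^*S_m$, the identifications differ by $\sum_{j<p}h^j/j!$.

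Write $x$ for the tautological Higgs field of $S_m$, and put $B_m:=C^{-1}(S_m,x)$. This is an invertible $F^*S_m$-module with an $S_m$-linear connection, and $C^{-1}(E)=B_m\otimes_{S_m}E$. Each $\tilde F$ gives a local generator $e_{\tilde F}$ of $B_m$.

\subsection{Hodge pairs}\label{pairs}
We let the type depend on the connected component of $D$. This includes the mixed type IV of \cite[\S2.6]{Z}. Let $\Sigma$ be the union of the connected components of type III. In a neighbourhood of $\Sigma$ we are given a function $\tilde g$ with divisor $\tilde D$. ``Type I or II'' means $\Sigma=\emptyset$.

\emph{Adapted coordinates} at a closed point $z$ are \'etale coordinates $\tilde t_1,\dots,\tilde t_n$ such that $\tilde t_1,\dots,\tilde t_c$ define the components of $\tilde D$ through $z$ and the others are units. If $z\in\Sigma$ we require $\tilde g=\tilde t_1\cdots\tilde t_c$. Put $\omega_i:=d\log t_i$, except that $\omega_1:=d\log g$ if $z\in\Sigma$. Let $\partial_i$ and $x_i\in T'$ be the bases dual to $\omega_i$ and $\omega_i'$. With adapted coordinates we always use the lifting $\tilde F^*\tilde t_i'=\tilde t_i^p$. Then
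\begin{equation}\label{weights}
F_*H=\bigoplus_{v\in\{0,\dots,p-1\}^n}t^vE,\qquad\nabla=\sum_i(\partial_i+x_i)\omega_i,\qquad\partial_it^v=v^{(i)}t^v,
\end{equation}
where the $v^{(i)}\in\mathbb F_p$ are not all zero if $v\neq0$.

For $I\subset\{1,\dots,n\}$ put $I_D:=I\cap\{1,\dots,c\}$. Near $z$, a Hodge pair is given by
\[
K^\bullet_\dR=\bigoplus_I\mathfrak c_I(t,x)H\,\omega_I,\qquad K^\bullet_\Hig=\bigoplus_I\mathfrak c_I(t',x)E\,\omega'_I,
\]
for one of the following systems of squarefree monomial ideals.
\begin{itemize}
\item[(I)] For the full complexes, $\mathfrak c_I=(1)$. For the step $W_w$ ($w\ge0$) of the weight filtration, $\mathfrak c_I$ is generated by the $\prod_{i\in L}t_i$ with $L\subset I_D$ and $|I_D\setminus L|\le w$. In this second case $\theta$ is required to have no poles along the component in question.
\item[(II)] $\mathfrak c_I=\prod_{i\in I_D}(t_i,x_i)$.
\item[(III)] $\mathfrak c_I=(1)$ if $1\in I$, and $\mathfrak c_I=(g)$ otherwise.
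\end{itemize}
In \cite{SZ,Z}, the intersection de Rham complex is defined with $\nabla_i$ in place of $x_i$. The two definitions agree: by \eqref{weights}, both give $\prod_{i\in I_D,\,v_i=0}(t_i',x_i)E$ as the coefficient of $t^v\omega_I$.

All these subcomplexes are stable under $S_\ell$ and under multiplication by forms without poles. They are also stable under the contraction $\iota_i$ with the $i$-th basis vector, unless $z\in\Sigma$ and $i=1$.

\subsection{Koszul complexes}

\begin{lemma}\label{depth}
Let $\Lambda$ be a regular local ring and $M$ a bounded complex of finite free $\Lambda$-modules in degrees $\ge b$. If the cohomology of $M$ is supported in codimension $\ge n$, then $H^i(M)=0$ for $i<b+n$.
\end{lemma}
\begin{proof}
Let $\mathfrak a$ define the support. Then $M\cong R\Gamma_{\mathfrak a}M$, and $H^j_{\mathfrak a}(\Lambda)=0$ for $j<n$.
\end{proof}

\begin{lemma}\label{tor}
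Let $\Lambda$ be a noetherian local $\mathbb F_p$-algebra, $S=\Lambda[x_1,\dots,x_n]$ and $S_m=S/(x)^{m+1}$. Let $q$ be a sequence in $S$ of one of the following kinds:
\begin{enumerate}
\item[\textup{(a)}] a regular sequence of linear forms;
\item[\textup{(b)}] $(q_1,\dots,q_e,x_{e+1},\dots,x_n)$, where the constant terms of $q_1,\dots,q_e$ form a regular sequence in $\Lambda$.
\end{enumerate}
Then the map of Koszul homology $H_i(q;S_{m+1})\to H_i(q;S_m)$ is zero for $i>0$.
\end{lemma}
\begin{proof}
(a) Give the variables and the Koszul generators weight one. The weight $w$ part of $\Kos(q;S_m)$ consists of the terms of homological degree $\ge w-m$ in the weight $w$ part of $\Kos(q;S)$. The latter complex is exact in positive degrees. So for $i>0$, the module $H_i(q;S_m)$ is concentrated in weight $m+i$. The source and target of our map thus have different weights.

(b) Put $M_i(m):=H_i(x_{e+1},\dots,x_n;S_m)$. This graded module is obtained by base change from $\mathbb F_p$, so its finitely many graded pieces are $\Lambda$-free. Filtering by weight shows that $H_j(q_1,\dots,q_e;M_i(m))=0$ for $j>0$. Hence $H_i(q;S_m)=M_i(m)/(q_1,\dots,q_e)$, naturally in $m$. Now apply (a) to $x_{e+1},\dots,x_n$.
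\end{proof}

\section{De Rham--Higgs comparison (the universal twist)}

\subsection{The universal closed form}
The closed $1$-forms on $X$ without poles form a locally free $\cO_{X'}$-module. Let $V\to X'$ be its total space, and let $\eta\in F_*\Omega^1_X\otimes\cO_V$ be the tautological form. We extend $d$ and $\nabla$ linearly over $\cO_V$.

If $\eta=\sum a_i\,dt_i$, the $p$-curvature of $d+\eta$ is
\[
\chi=\sum_i\big(a_i^p+(\partial/\partial t_i)^{p-1}a_i\big)dt_i'=\sum_ia_i^p\,dt_i'-C(\eta)\ \in\ \Omega^1_{X'}\otimes\cO_V,
\]
where $C$ is the Cartier operator. The morphism $\chi:V\to T^*X'$ over $X'$ is smooth, because its relative differential is the surjection $-C$. The form $df$ defines a section $s:X'\to V$ with $s^*\eta=df$ and $s^*\chi=df'$.

Every Hodge pair gives two complexes of $\cO_V$-modules,
\[
K^V_\Hig:=(K^\bullet_\Hig\otimes\cO_V,\theta-\chi\wedge),\qquad K^V_\dR:=(F_*K^\bullet_\dR\otimes\cO_V,\nabla+\eta\wedge).
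\]
Their termwise pullbacks by $s$ are $K^f_\Hig$ and $K^f_\dR$.

\subsection{Admissible operators}
For an irreducible component $D_i=(t_i=0)$ of $D$ that is not in $\Sigma$, put
\begin{align*}
Q_i'&:=S_m\otimes\Omega^\bullet_{X'}(\log(D'-D_i'))+x_iS_m\otimes\Omega'^\bullet,\\
Q_i&:=B_m\otimes\Omega^\bullet_X(\log(D-D_i))+x_iB_m\otimes\Omega^\bullet.
\end{align*}
These do not depend on coordinates, since $x_i$ modulo $t_i'T'$ is the residue along $D_i'$. Along $\Sigma$, let $Q_\Sigma'$ and $Q_\Sigma$ be the pair of type III attached to $S_m$; elsewhere let them be the full complexes. All of these are subcomplexes, stable under multiplication by forms without poles.

\begin{definition}
A homogeneous $S_m$-linear map $\Phi:S_m\otimes\Omega'^\bullet\to F_*(B_m\otimes\Omega^\bullet)$ is \emph{admissible} if it carries each $Q_i'$ into $Q_i$ and $Q_\Sigma'$ into $Q_\Sigma$. Let $P_m$ be the graded sheaf of admissible maps. Let $\cP_m$ be the complex $P_m\otimes\cO_V$, with the differential of the Hom complex formed from $x-\chi\wedge$ and $\nabla+\eta\wedge$.
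\end{definition}

In adapted coordinates write $\Phi(\omega_L')=\sum_I\Phi_{IL}\omega_I$. Then $\Phi$ is admissible if and only if $\Phi_{IL}\in\mathfrak c_{IL}(t,x)$ for all $I,L$, where
\begin{equation}\label{matrix}
\mathfrak c_{IL}=\prod_{i\in I_D\setminus L}(t_i,x_i)\quad(z\notin\Sigma),\qquad
\mathfrak c_{IL}=\begin{cases}(g)&\text{if }1\in L\setminus I,\\(1)&\text{otherwise}\end{cases}\quad(z\in\Sigma).
\end{equation}
In such an ideal, the coefficient of each monomial in $x$ ranges over a principal monomial ideal in $t$. So $P_m$ is a locally free $\cO_{X'}$-module of finite rank. Reduction gives maps $\cP_{m+1}\to\cP_m$.

\begin{lemma}
For a Hodge pair of level $\le m$, tensoring with $E$ over $S_m$ defines a map of complexes
\begin{equation}\label{action}
\cP_m\longrightarrow\cHom^*(K^V_\Hig,K^V_\dR).
\end{equation}
\end{lemma}
\begin{proof}
We need $\mathfrak c_{IL}(t,x)\,\mathfrak c_L(t',x)H\subset\mathfrak c_I(t,x)H$. This is immediate for the full complexes and for types II and III. For the weight filtration we have $x_iH\subset t_iH$ for $i\le c$, because $\theta$ has no poles. So an admissible map introduces no pole along a component where there was none.
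\end{proof}

\subsection{Local structure}
Let $y\in V$ be a closed point over $z\in X'$, and choose adapted coordinates at $z$. Put $\Lambda:=\hat\cO_{V,y}$ and $R:=S_m\otimes\Lambda$. Write $\chi=\sum\chi_i\omega_i'$ and $\phi_i:=x_i-\chi_i$. Let
\[
q:=(\phi_1,\dots,\phi_n)\quad(z\notin\Sigma),\qquad q:=(g'\phi_1,\phi_2,\dots,\phi_n)\quad(z\in\Sigma).
\]
Let $\mathcal E$ be the complex of endomorphisms of $(R\otimes\Omega'^\bullet,x-\chi\wedge)$ that preserve the $Q_i'$ and $Q_\Sigma'$. It consists of the matrices with entries in $\mathfrak c_{IL}(t',x)R$.

\begin{lemma}\label{local}
In this lemma all complexes are tensored with $\Lambda$.
\begin{enumerate}
\item[\textup{(1)}] If $\chi_i(y)\ne0$ for some $i$, then $\cP_m$, $K^V_\Hig$ and $K^V_\dR$ are contractible.
\item[\textup{(2)}] Otherwise, there is a unit $u\in F_*\cO_X\otimes\Lambda$ with
\begin{equation}\label{u}
d\log u=\eta+\sum_i\sum_{j\ge0}\chi_i^{p^j}\omega_i.
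\end{equation}
There is also a cocycle $\Phi_0\in\cP_m^0$, compatible with change of $m$, with $\Phi_0(1)=u^{-1}e_{\tilde F}$. Each of the maps $K^V_\Hig\to K^V_\dR$ and $\mathcal E\to\cP_m$ induced by $\Phi_0$ is an isomorphism onto a direct summand with contractible complement.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Since $\chi$ has no poles, $\chi_1,\dots,\chi_c$ vanish at $y$. So $i>c$, and $\iota_i$ preserves all our subcomplexes. On the Higgs side, $\iota_i$ is a null-homotopy of the unit $\phi_i$. This treats $K^V_\Hig$ and, by precomposition, $\cP_m$. On the de Rham side, $\iota_i$ is a null-homotopy of $L:=\partial_i+x_i+\eta(\partial_i)$. This operator is invertible, because $L^p-L=-\phi_i$.

(2) Put $\lambda_i:=-\sum_{j\ge0}\chi_i^{p^j}\in\Lambda$. The form $\sum\lambda_i\omega_i$ is unchanged by an $\mathbb F_p$-linear change of the basis $\omega_i$. In the basis $d\log t_i$, its $i$-th coefficient is divisible by $t_i'$, so it has no poles. Since $\lambda_i^p-\lambda_i=\chi_i$, the connection $d+\eta-\sum\lambda_i\omega_i$ has zero $p$-curvature. By Cartier descent, that is, Morita equivalence for $\mathcal End(F_*\cO_X)\otimes\Lambda$, it has a horizontal unit $u^{-1}$. This gives \eqref{u}.

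Multiplication by $u$ preserves our subsheaves and turns $\nabla+\eta$ into $\sum(\partial_i+\Theta_i)\omega_i$, where $\Theta_i:=x_i+\lambda_i$. As $x_i^p=0$,
\[
\Theta_i=\sum_{j\ge0}\phi_i^{p^j}=\vartheta_i\phi_i,\qquad\vartheta_i:=\sum_{j\ge0}\phi_i^{p^j-1}\in R^\times.
\]
Hence $\Phi_0(\omega_I'):=u^{-1}\big(\prod_{i\in I}\vartheta_i\big)e_{\tilde F}\,\omega_I$ is a map of complexes. It is diagonal, so it is admissible.

After multiplication by $u$, both $K^V_\dR$ and $\cP_m$ are direct sums of subcomplexes indexed by $v$, as in \eqref{weights}. For a squarefree monomial ideal $\mathfrak c$, the part $v=0$ of $\mathfrak c(t,x)H$ is $\mathfrak c(t',x)E$. So $u\Phi_0$ identifies $K^V_\Hig$ and $\mathcal E$ with the summands $v=0$.

Let $v\neq0$, and take the largest $i$ with $v^{(i)}\ne0$. On the $v$-summand of the full complex, $\iota_i$ is a null-homotopy of the unit $v^{(i)}+\Theta_i$. If $z\notin\Sigma$ or $i>1$, this homotopy acts on $K^V_\dR$ and, by postcomposition, on $\cP_m$. If $z\in\Sigma$ and $i=1$, then $t^v$ is a positive power of $g$. Divisibility by $g$ is then automatic on the $v$-summand, so the homotopy applies again.
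\end{proof}

\begin{proposition}\label{sheaf}
We have $\cH^i(\cP_m)=0$ for $i<0$. Near $y$, the sheaf $\mathcal L_m:=\cH^0(\cP_m)$ is free of rank one over $(S_m\otimes\cO_V)/(q)$, and this ring is resolved by the Koszul complex of $q$. In case \textup{(2)} of Lemma \ref{local}, the completed stalk of $\mathcal L_m$ is generated by $\Phi_0$.
\end{proposition}
\begin{proof}
We may check this over $\Lambda$. In case (1) of Lemma \ref{local}, $q$ contains a unit and there is nothing to prove. In case (2) we may replace $\cP_m$ by $\mathcal E$.

Let $A\subset\mathcal E$ be the exterior $R$-algebra generated by $\iota_1,\dots,\iota_n$, with $g'\iota_1$ in place of $\iota_1$ if $z\in\Sigma$. As a complex, $A=\Kos(q;R)$, in degrees $[-n,0]$. By \eqref{matrix}, $A$ projects isomorphically onto the row $I=\emptyset$ of $\mathcal E$. So $\mathcal E/A$ is isomorphic as a graded module to the sum of the other rows. It is therefore $\Lambda$-free and lies in degrees $\ge1-n$.

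Both $A$ and $\mathcal E/A$ are differential graded $A$-modules, so $q$ kills their cohomology. Since the $x_i$ are nilpotent, that cohomology is supported on $\{\chi_1=\dots=\chi_n=0\}$. For $z\in\Sigma$ this needs one remark. Where $g'=0$, some $t_j'$ with $j\le c$ vanishes, and hence so does the coefficient of $d\log t_j'$ in $\chi$. That coefficient is $\chi_1$ or $\chi_1+\chi_j$, so $\chi_2=\dots=\chi_n=0$ forces $\chi_1=0$.

This locus is the inverse image, under the smooth map $\chi$, of the union of the conormal bundles of the strata of $(X',D')$. So it has codimension $n$. By Lemma \ref{depth}, $A$ has cohomology only in degree $0$, and $\mathcal E/A$ has none in degrees $\le0$. Thus $A\to\tau_{\le0}\mathcal E$ is a quasi-isomorphism.
\end{proof}

\subsection{Specialization to $df$}
Define
\[
N_m:=Ls^*\mathcal L_m\in D^{\le0}(X'),\qquad0\le m<p.
\]
These complexes form a tower. From now on $\phi_i$, $q$, $u$ and $\Phi_0$ denote their pullbacks by $s$. By Proposition \ref{sheaf}, a local generator of $\mathcal L_{p-1}$ generates every $\mathcal L_m$. It gives Zariski local isomorphisms
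\begin{equation}\label{kos}
N_m\cong\Kos(q;S_m),
\end{equation}
compatible with change of $m$.

The terms of $\cP_m$ are locally free, so $\mathcal L_m\cong\tau_{\le0}\cP_m\to\cP_m$ pulls back to a morphism $N_m\to s^*\cP_m$. Together with \eqref{action}, it gives for each Hodge pair of level $\le m$ a morphism
\begin{equation}\label{act}
N_m\longrightarrow\tau_{\le0}\cHom^*(K^f_\Hig,K^f_\dR)\quad\text{in }D(X').
\end{equation}
Under this morphism, \emph{every local generator of the $S_m$-module $\cH^0(N_m)$ acts as a quasi-isomorphism}. Indeed, off $Z$ both complexes are acyclic by Lemma \ref{local}(1). After completion at a closed point of $Z$, a generator is $\Phi_0$ times a unit of $S_m$. The homotopy equivalence of Lemma \ref{local}(2) is $\Lambda$-linear, so it survives pullback by $s$.

Next we describe $\cH^0(N_m)$. Let $\mathfrak Q\subset B_m$ consist of the values $\Psi(x-df')$ for $\Psi\in P_m^{-1}$. By \eqref{matrix},
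\[
\mathfrak Q=(\phi_1,\dots,\phi_n)B_m\quad(z\notin\Sigma),\qquad\mathfrak Q=(g\phi_1,\phi_2,\dots,\phi_n)B_m\quad(z\in\Sigma).
\]

\begin{lemma}\label{eval}
Evaluation $\Phi\mapsto\Phi(1)$ embeds $\cH^0(N_m)$ in $F_*(B_m/\mathfrak Q)$. At a closed point of $Z$, write $df'=\sum f_i\omega_i'$ in adapted coordinates. Then the completed image is generated over $S_m$ by $u^{-1}e_{\tilde F}$, where $u$ is any formal unit with
\begin{equation}\label{uf}
d\log u=df+\sum_i\sum_{j\ge0}F^*(f_i)^{p^j}\omega_i.
\end{equation}
\end{lemma}
\begin{proof}
Coboundaries evaluate into $\mathfrak Q$, so the map is well defined. It sends $\Phi_0$ to $u^{-1}e_{\tilde F}$. It is injective because the part $v=0$ of $\mathfrak Q$ is $(q)$. Two solutions of \eqref{uf} differ by a unit of $\hat\cO_{X',z}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Here $\Sigma=\emptyset$, so $S_m/(q)=\cO_{Z_m}$ and $B_{p-1}/\mathfrak Q=\mathcal M$. The $\Theta_i$ vanish modulo $q$. So at each closed point of $Z$, multiplication by $u$ turns $\nabla+df$ on the completion of $\mathcal M$ into the canonical connection. By \eqref{weights} and Lemma \ref{eval}, $\cN_f$ is a line bundle on $Z_{p-1}$, and
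\begin{equation}\label{N}
\cH^0(N_m)=\cN_f|_{Z_m},\qquad(F^*\cN_f,\nabla_{\rm can})=(\mathcal M,\nabla+df).
\end{equation}
The sheaves $\cH^a(K^f_\Hig)$ are killed by the $\phi_i$, since $\iota_i$ is a null-homotopy of $\phi_i$. So \eqref{act} defines a map $\cN_f\otimes\cH^a(K^f_\Hig)\to\cH^a(K^f_\dR)$. Local generators of $\cN_f$ act as quasi-isomorphisms. This proves both remaining assertions.
\end{proof}

\section{De Rham--Higgs comparison (the global case)}

\subsection{A criterion for arbitrary $f$}
Let $\pi:Y\to X'$ be a morphism of varieties, and let $M=\tau_{\ge-r}L\pi^*N_m$ with $r\ge0$. We say that $M$ is \emph{trivial} if some class in $\mathbb H^0(Y,M)$ generates $\cH^0(M)$ over $\pi^*S_m$. By \eqref{kos}, the truncation has no effect when $r\ge n$.

\begin{proposition}\label{criterion}
Let $f$ be arbitrary, $\ell<p$ and $r\ge0$. Consider the conditions:
\begin{enumerate}
\item[\textup{(a)}] $\tau_{\ge-r}N_\ell$ is trivial;
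\item[\textup{(b)}] $\tau_{[a,a+r]}K^f_\dR\cong\tau_{[a,a+r]}K^f_\Hig$ for all $a$ and all Hodge pairs of level $\le\ell$ with the given $\Sigma$;
\item[\textup{(c)}] this isomorphism exists for $a=n-r$ and the full complexes of $(S_\ell,x)$.
\end{enumerate}
Then \textup{(a)} implies \textup{(b)}. If $\Sigma=\emptyset$, all three are equivalent.
\end{proposition}
\begin{proof}
Maps of negative degree, and chain maps of degree zero, induce maps on canonical truncations. So for complexes $K_1,K_2$ there is a map of complexes
\[
\tau_{\le0}\cHom^*(K_1,K_2)\longrightarrow\cHom^*(\tau_{[a,a+r]}K_1,\tau_{[a,a+r]}K_2).
\]
The target lies in degrees $\ge-r$. Hence \eqref{act} induces a morphism
\[
\tau_{\ge-r}N_\ell\longrightarrow R\cHom(\tau_{[a,a+r]}K^f_\Hig,\tau_{[a,a+r]}K^f_\dR).
\]
A class as in (a) thus gives a morphism in $D(X')$. On cohomology sheaves it acts through a generator of $\cH^0(N_\ell)$, so it is an isomorphism. This proves (b).

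Let $\Sigma=\emptyset$. Then (c) is a case of (b). Evaluation on forms of top degree gives a morphism
\[
N_\ell\otimes\Omega'^n[-n]\longrightarrow F_*(B_\ell\otimes\Omega^\bullet,\nabla+df\wedge).
\]
This is an isomorphism. Indeed, evaluation identifies the complex $A$ in the proof of Proposition \ref{sheaf} with the shifted Higgs complex of $S_\ell$, and then the morphism is $\Phi_0$. On the other hand, the inclusion of $\Omega'^n[-n]$ into the twisted Higgs complex of $S_\ell$ is surjective on $\cH^n$. So (c) yields a morphism $\cO_{X'}\to\tau_{\ge-r}N_\ell$ that is surjective on $\cH^0$. This is (a).
\end{proof}

\subsection{Lowering the level}

\begin{proposition}\label{lower}
Let $\pi:Y\to X'$ be a morphism of varieties, and put $M_m:=L\pi^*N_m$. Assume one of the following:
\begin{enumerate}
\item[\textup{(i)}] $\Sigma=\emptyset$, and $J\cO_Y$ is generated by a regular sequence at each point of its zero locus;
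\item[\textup{(ii)}] $\pi$ is the identity, and $f$ is semistable or zero.
\end{enumerate}
Then:
\begin{enumerate}
\item[\textup{(1)}] If $\tau_{\ge-r}M_{m+1}$ is trivial, then so is $\tau_{\ge-r-1}M_m$.
\item[\textup{(2)}] If $\cH^0(M_{p-1})$ has a global generator, then $\tau_{\ge-(p-\ell-1)}M_\ell$ is trivial for all $\ell<p$. If moreover $\dim Y+\ell\le p$, then $M_\ell$ is trivial.
\end{enumerate}
\end{proposition}
\begin{proof}
We first claim that $\cH^{-i}(M_{m+1})\to\cH^{-i}(M_m)$ is zero for $i>0$. By \eqref{kos}, this is a statement about Koszul homology over the local rings of $Y$ at points over $Z$.

In case (i), choose a basis of $\pi^*T'$ in which the first $e$ coefficients of $df'$ generate $J\cO_Y$ minimally and the others are zero. These $e$ coefficients form a regular sequence, so Lemma \ref{tor}(b) applies. In case (ii), $J$ is invertible or zero, so the same argument works off $\Sigma$. On $\Sigma$, the sequence $q$ is $(g'x_1,x_2,\dots,x_n)$ if $f=0$, and $(g'(x_1-g'),x_2,\dots,x_n)$ if $f$ is semistable. Lemma \ref{tor}(a) and (b) apply respectively. This proves the claim.

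The obstruction to lifting a class from $\mathbb H^0(Y,\tau_{\ge-r}M_m)$ to $\mathbb H^0(Y,\tau_{\ge-r-1}M_m)$ lies in
\[
H^{r+2}(Y,\cH^{-r-1}(M_m)),
\]
and it is natural in $m$. By the claim, it vanishes for every class that comes from $M_{m+1}$. Generators of $\cH^0(M_{m+1})$ map to generators of $\cH^0(M_m)$, so (1) follows.

Applying (1) repeatedly gives the first part of (2). If $\dim Y+\ell\le p$, then $r+2>\dim Y$ for all $r\ge p-\ell-1$, so the remaining obstruction groups are zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
If $\cN_f$ is trivial, then (b) follows from \eqref{N} and Propositions \ref{lower} and \ref{criterion}. Conversely, (b) with $\ell=p-1$ contains condition (c) of Proposition \ref{criterion} for $r=0$. So $\cH^0(N_{p-1})=\cN_f$ has a global generator.
\end{proof}

\subsection{Semistable families}

\begin{proof}[Proof of Theorem \ref{thmC}]
By Propositions \ref{lower} and \ref{criterion}, it suffices to find a global generator of $\cH^0(N_{p-1})$. We use Lemma \ref{eval}.

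Suppose that $f$ is semistable. Then $B_{p-1}/\mathfrak Q$ is supported on the disjoint fibres that make up $D$. We may treat one fibre at a time and assume $\tilde\lambda_\nu=0$. Consider only Frobenius liftings with $\tilde F^*\tilde f'=\tilde f^p$. Two of them differ by some $h\in F^*T'$ with $h(d\log f')=0$, and such an $h$ acts as zero on $B_{p-1}/\mathfrak Q$. So the $e_{\tilde F}$ glue to a section $e$ of this quotient. Since $f$ acts nilpotently there, $\AH(f)^{-1}e$ is defined.

At a closed point of the fibre, choose adapted coordinates with $\tilde f=\tilde t_1\cdots\tilde t_c$. Their Frobenius lifting is one of those just considered. As $df'=f'd\log f'$, equation \eqref{uf} reads
\[
d\log u=df+\sum_{j\ge1}f^{p^j}d\log f.
\]
It is solved by $u=\AH(f)$. Hence $\AH(f)^{-1}e$ lies in $\cH^0(N_{p-1})$ and generates it.

If $f=0$, use Frobenius liftings that satisfy $\tilde F^*\tilde g'=\tilde g^p$ near $\Sigma$. Their differences again act as zero on $B_{p-1}/\mathfrak Q$. So the $e_{\tilde F}$ glue, and $u=1$ solves \eqref{uf}.
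\end{proof}

\subsection{Arbitrary critical schemes}\label{blow}
In this subsection $\Sigma=\emptyset$.

\begin{lemma}\label{trace}
Let $\pi:Y\to X'$ be proper and birational, with $Y$ normal. If $L\pi^*N_\ell$ is trivial, then so is $N_\ell$.
\end{lemma}
\begin{proof}
Let $\rho:Y_1\to W$ be proper and birational, with $Y_1$ normal and $W$ smooth. Grothendieck duality gives
\[
\mathrm{Hom}(R\rho_*\cO_{Y_1},\cO_W)=\Gamma(Y_1,\cO(K_{Y_1/W})),
\]
and $K_{Y_1/W}$ is effective. So there is a unique morphism $\mathrm{tr}_\rho:R\rho_*\cO_{Y_1}\to\cO_W$ that is generically the identity. By uniqueness, these morphisms are compatible with composition and with pullback to higher models.

Let $\sigma\in\mathbb H^0(Y,L\pi^*N_\ell)$ be a generating class. By the projection formula it has a trace $\sigma_0\in\mathbb H^0(X',N_\ell)$. We show that $\sigma_0$ generates $\cH^0(N_\ell)$ at each closed point $z\in Z$.

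Let $b:W\to X'$ be the blow-up of $z$. Passing to a higher normal model does not change $\sigma_0$, so we may assume $\pi=b\rho$. Since $Rb_*\cO_W=\cO_{X'}$, we have $b^*\sigma_0=\mathrm{tr}_\rho(\sigma)$. The morphism $\rho$ is an isomorphism over the generic point of the divisor $b^{-1}(z)$. So $b^*\sigma_0$ generates $b^*\cH^0(N_\ell)$ at that point. Hence $\sigma_0$ is nonzero in the one-dimensional space $\cH^0(N_\ell)\otimes k(z)$.
\end{proof}

\begin{lemma}\label{tame}
If $\tilde\mu$ is a tame resolution of $f$, then $\mu'^*\cN_f$ is trivial.
\end{lemma}
\begin{proof}
By \eqref{N}, $\mu'^*\cN_f$ is the sheaf of horizontal sections of the logarithmic connection $(\mu^*\mathcal M,\nabla+df)$ on $(Y,D_Y)$. The functor $C^{-1}$ commutes with the liftable morphism $\mu$. Explicitly, the local liftings $\tilde F_X\tilde\mu$ and $\tilde\mu'\tilde F_Y$ differ by a section of $\mu^*F^*T'$, and the truncated exponentials of these sections glue to the required isomorphism. Thus
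\[
\mu^*\mathcal M=C_Y^{-1}(\cO_{Y'}/J^p\cO_{Y'},df').
\]

Again we treat one fibre at a time and assume $\tilde\lambda_\nu=0$. Since the multiplicities are prime to $p$, the form $d\log f$ is part of a local basis of $\Omega^1_Y(\log D_Y)$ along the fibre. This has two consequences. First, $f'\in J\cO_{Y'}$, so $f^{p^2}$ kills $\mu^*\mathcal M$. Second, any local Frobenius lifting on $\tilde Y$ can be adjusted so that $\tilde F^*\tilde f'=\tilde f^p$.

Two such liftings differ by some $h$ with $h(df')=0$. So they define a global generator $e$ of $\mu^*\mathcal M$, with $\nabla e=f^p\,d\log f\cdot e$. Then $\AH(f)^{-1}e$ is a generator that is horizontal for $\nabla+df$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
The assertion about tame resolutions is Lemma \ref{tame}. Let $\pi:Y\to X'$ be proper and birational with $\pi^*\cN_f$ trivial. After blowing up and normalizing, we may assume that $Y$ is normal and that $J\cO_Y$ is invertible or zero. By Proposition \ref{lower}(2), $L\pi^*N_\ell$ is trivial. By Lemma \ref{trace}, so is $N_\ell$. Now apply Proposition \ref{criterion} with $a=0$ and $r=n$.
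\end{proof}

\section{Counterexamples}
In this section $k$ is algebraically closed and $D=\emptyset$.

\subsection{Proof of Theorem \ref{thmE}(1)}
The top cohomology sheaf of $(\Omega'^\bullet,-df'\wedge)$ is the line bundle $\Omega'^n|_Z$. By Theorem \ref{thmA}, it therefore suffices to arrange that $\cN_f|_Z$ is nontrivial.

Let $C$ be a closed subscheme of the critical scheme of $f$. By \eqref{N}, $\cN_f|_{C'}$ is the sheaf of solutions of $dw+w\,df=0$ in $F^*\cO_{C'}$. Its local generators are the solutions that are units. In particular, it is compatible with pullback along morphisms of smooth varieties.

\emph{Step 1: a surface.} Let the generator $\gamma$ of $G=\mathbb Z/p$ act on $U=\mathrm{Spec}\,k[t,(1-t^{p-1})^{-1}]$ by $\gamma t=t/(1+t)$. Let it act on an ordinary elliptic curve $\mathsf E$ by a translation of order $p$. Put
\[
X_0:=(\mathsf E\times U)/G,\qquad f:=\frac1{t^{-p}-t^{-1}}=\frac{t^p}{1-t^{p-1}}.
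\]
Then $X_0$ is a smooth surface, and $f:X_0\to\mathbb A^1$ is projective with one-dimensional fibres. Since $df=-t^{2p-2}(1-t^{p-1})^{-2}dt$ and $p\ge5$, the curve
\[
C:=\big(\mathsf E\times\mathrm{Spec}\,k[t]/(t^{p+2})\big)/G
\]
lies in the critical scheme.

We compute modulo $t^{p(p+2)}$. There
\[
f^{p-1}df=-(t^{p^2+p-2}+t^{p^2+2p-3})\,dt=d\xi,\qquad\xi:=t^{p^2+p-1}+\tfrac12t^{p^2+2p-2}.
\]
As $d\xi$ is invariant, $\gamma\xi-\xi$ is a polynomial in $t^p$. Its lowest term is $t^{p^2+p}$, so
\begin{equation}\label{xi}
\gamma\xi-\xi=F^*(t'^{\,p+1}).
\end{equation}
We have $d\log\AH(f)=df+d\xi$ and $d\log(1+\xi)=d\xi$. Hence $w:=\AH(f)^{-1}(1+\xi)$ generates the pullback of $\cN_f|_{C'}$ to the $G$-cover, and
\begin{equation}\label{w}
\gamma w=(1+t'^{\,p+1})\,w.
\end{equation}

\emph{Step 2: making $f$ liftable.} Coherent sheaves on $X_0$ have no $H^2$, so $X_0$ has a lifting $\tilde X_0$. The local liftings of $f$ to $\tilde X_0$ form an $\cO_{X_0}$-torsor. Let $P\to X_0$ be the corresponding $\mathbb G_a$-torsor. It lifts to a torsor $\tilde P\to\tilde X_0$, because $H^2(X_0,\cO)=0$. The obstruction to lifting $f$ to $\tilde P$ is the class of $P$ pulled back to $P$, which is zero. So $(P,f)$ lifts to $W_2(k)$.

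To determine $P|_C$, attach to a local lifting $\tilde f$ the function $\delta(\tilde f):=(\tilde F^*\tilde f'-\tilde f^p)/p$. Its image in $F^*\cO_{C'}$ does not depend on $\tilde F$, since $df'$ vanishes on $C'$. In $F^*\cO_{C'}$ we have
\[
d\,\delta(\tilde f)=-f^{p-1}df,\qquad\delta(\tilde f+pa)=\delta(\tilde f)+F^*a'.
\]
So $P'|_{C'}$ is the torsor of primitives of $-f^{p-1}df$. By \eqref{xi}, for a suitable fibre coordinate $b$,
\[
P|_C=\big(\mathsf E\times\mathrm{Spec}\,k[t,b]/(t^{p+2})\big)/G,\qquad\gamma b=b+t^{p+1}.
\]
The function $b^p$ is invariant. Let $C_1\subset P|_C$ be the projective curve $b^p=0$.

We claim that $\cN_f|_{C_1'}$ is nontrivial. Otherwise, by \eqref{w}, there is a unit $u$ of $k[t,b]/(t^{p+2},b^p)$ with $\gamma u=(1-t^{p+1})u$. Modulo $t^{p+1}$, both $u$ and $b$ are invariant. The invariants of $k[t]/(t^{p+1})$ are spanned by $1$ and $t^p$, because $\gamma t^i-t^i=-it^{i+1}+\cdots$. Therefore
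\[
u=u_0(b)+t^pu_1(b)+t^{p+1}u_2(b),\qquad\text{and so}\qquad\gamma u-u=t^{p+1}\,\frac{du_0}{db}.
\]
This gives $du_0/db=-u_0$ in $k[b]/(b^p)$. Since $d/db$ is nilpotent, $u_0=0$, a contradiction.

\emph{Step 3: making the critical scheme proper.} The threefold $P$ is quasi-projective, and the $p$-th power of any line bundle lifts to $\tilde P$. So there is an immersion $\tilde P\subset\mathbb P^M_{W_2(k)}$. The critical locus of $f$ on $P$ is a surface. For $e\gg0$, choose general forms $\beta_1,\beta_2$ of degree $e$ that vanish on the scheme $C_1$. On that surface they have only finitely many common zeros outside $C_1$.

Let $X$ be the total space of $\cO_P(-e)^{\oplus2}$, with fibre coordinates $y_1,y_2$. Let $\beta$ run over the monomials of degree $e$. The functions $y_i\beta$ define an immersion of the complement of the zero section into a punctured affine space. Let $Q$ be a general quadratic form in these functions, and put
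\[
f_1:=f+y_1\beta_1+y_2\beta_2+Q.
\]
Then $X$ is a smooth quasi-projective fivefold, and $(X,f_1)$ lifts to $W_2(k)$.

Since $p\ne2$, the differentials of the quadratic forms span the cotangent space at each point off the zero section. So the pairs consisting of a form $Q$ and a critical point off the zero section form a variety of the same dimension as the space of forms $Q$. For general $Q$ there are thus only finitely many such critical points. Along the zero section, $df_1=df+\beta_1dy_1+\beta_2dy_2$.

Hence the critical scheme of $f_1$ contains $C_1$, and its support is the union of $C_1$ and a finite set. In particular it is proper. As $f_1|_P=f$, the line bundle $\cN_{f_1}|_{C_1'}=\cN_f|_{C_1'}$ is nontrivial. \qed

\subsection{Proof of Theorem \ref{thmE}(2)}
By \cite[Theorem 1.1]{P}, there is a smooth projective variety $X$ of dimension $n=p+1$ that lifts to $W(k)$ and satisfies
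\[
\dim H^p_\dR(X/k)<\sum_{i+j=p}\dim H^j(X,\Omega^i_X).
\]
Take $f=0$, so that $\cN_f$ is trivial, and take $(E,\theta)=(S_\ell,x)$. Suppose that the truncations of the two full complexes to the $p-\ell+1$ degrees $[\ell+1,p+1]$ were isomorphic. By Proposition \ref{criterion}, $\tau_{\ge-(p-\ell)}N_\ell$ would be trivial. Applying Proposition \ref{lower}(1) $\ell$ times, $\tau_{\ge-p}N_0$ would be trivial. By Proposition \ref{criterion} again, $\tau_{[0,p]}F_*\Omega_X^*$ would decompose. This contradicts the inequality above. \qed

\end{document}
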